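\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nil}{\mathrm{Nil}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inte}{int}

\title[Limits of nilpotents in a type $\mathrm{II}_\infty$ factor]{A characterization of the limits of nilpotent operators in a type $\mathrm{II}_\infty$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

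\begin{document}

\begin{abstract}
We determine the norm closure of the nilpotent operators in a type $\mathrm{II}_\infty$ factor with separable predual. The spectral and index conditions of the Apostol--Foia\c{s}--Voiculescu theorem have to be supplemented by one condition from potential theory: on each component of the Fredholm domain that meets the resolvent set, the Brown measure must be the Riesz measure of a nonnegative subharmonic function that vanishes off the spectrum. In particular, this identifies the normal operators that are limits of nilpotents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given an algebra $\M$ of Hilbert space operators, the nilpotent approximation problem asks for a description of the norm closure of
\begin{equation}\label{eqn:nil}
\Nil=\{N\in\M;\ N^k=0\hbox{ for some }k\}.
\end{equation}
For $\M=B(H)$, with $H$ separable and infinite dimensional, it goes back to the seventh problem of Halmos \cite{Halmos}. After an example of Hedlund \cite{Hedlund}, Herrero \cite{Herrero} showed that a normal operator is in $\overline\Nil$ exactly when its spectrum is connected and contains $0$. Apostol and Voiculescu \cite{AV} showed that $\overline\Nil$ contains all quasinilpotent operators. The complete answer is due to Apostol, Foia\c{s} and Voiculescu \cite{AFV}: $T\in\overline\Nil$ if and only if
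\begin{itemize}
\item[{\bf (S)}] the spectrum $\sigma(T)$ and the essential spectrum $\sigma_e(T)$ are connected and contain $0$;
\item[{\bf (I)}] whenever $T-\lambda$ is semi-Fredholm, it is Fredholm of index zero.
\end{itemize}

The problem for other von Neumann algebras was taken up by Skoufranis \cite{Sk}. He described the normal limits of nilpotents in types I and III, and obtained obstructions and partial results in type II, where the trace interferes. To our knowledge, no characterization has appeared for factors of type $\mathrm{II}_\infty$, even for normal operators.

In this paper we solve the problem for all operators in a $\mathrm{II}_\infty$ factor $\M$ with separable predual. Conditions {\bf (S)} and {\bf (I)} keep their meaning in the Fredholm theory of Breuer \cite{Breuer}, but they are no longer sufficient. In $B(H)$, the spectrum is discrete in any component of $\C\setminus\sigma_e(T)$ that meets the resolvent set, and {\bf (S)} forces it to be empty there. In $\M$, this part of the spectrum can be a continuum. It carries a locally finite Brown measure $\mu_T$ \cite{Brown}, and we shall impose the following condition on that measure:
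\begin{itemize}
\item[{\bf (P)}] on each component $G$ of $\C\setminus\sigma_e(T)$ that is not contained in $\sigma(T)$, there is a subharmonic function $v$ with
\begin{equation}\label{eqn:P}
\Delta v=2\pi\mu_T\ \hbox{ in }G,\qquad v\ge0\ \hbox{ in }G,\qquad v=0\ \hbox{ in }G\setminus\sigma(T).
\end{equation}
\end{itemize}
Nothing is required of $v$ near $\sigma_e(T)$, and nothing is required on the components that lie inside the spectrum. In the language of balayage, $\mu_T$ should be obtained by sweeping mass from an unlimited supply on $\sigma_e(T)$ without leaving $\sigma(T)$.

\begin{theorem*}[see Theorems \ref{thm:necessary} and \ref{thm:main}]
Let $\M$ be a $\mathrm{II}_\infty$ factor with separable predual. An operator $T\in\M$ is a norm limit of nilpotent elements of $\M$ if and only if it satisfies {\bf (S)}, {\bf (I)} and {\bf (P)}.
\end{theorem*}

Necessity comes from the upper semicontinuity of the Fuglede--Kadison determinant. For sufficiency, we first replace the spectrum in the Fredholm domain by finitely many poles, keeping control of the Brown measure. This is done by maximizing a functional of the form
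\begin{equation*}
E\ \longmapsto\ \int_\Gamma\log\det\big(|T+E-\lambda|^2+\delta^2\big)\,|d\lambda|-K\|E\|_2^2,
\end{equation*}
where $\Gamma$ is a grid. The first term is plurisubharmonic, and the bound on its Levi form at a maximum implies both that $E$ is small in operator norm and that $T+E$ has no spectrum on $\Gamma$ (Lemma \ref{lem:grid}). Random or free perturbations were used for related purposes by \'Sniady \cite{Sn}, by Haagerup and Schultz \cite{HS}, and by Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS}.

The operator is then block triangular, with one finite and one infinite block. On the finite block, we write the potential as a superposition of radial bumps, and we realize each bump by a similarity between weighted shifts. On the infinite block, we adapt the method of Apostol and Morrel \cite{AM}.

\begin{remark}
The proof is qualitative. It gives no useful bound on the order of nilpotency needed to reach a given accuracy.
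\end{remark}

The plan of the paper is as follows. Section \ref{sec:brown} defines $\mu_T$ and proves necessity. Section \ref{sec:cut} contains the variational argument, and Section \ref{sec:improve} gives two further perturbations, which deal with spectrum that the Brown measure does not see. The finite and infinite blocks are treated in Sections \ref{sec:finite} and \ref{sec:infinite}. Section \ref{sec:main} completes the proof, and Section \ref{sec:normal} specializes to normal operators. Three elementary lemmas are collected in the appendix.

\section{A Brown measure on the Fredholm domain}\label{sec:brown}

Let $\tau$ be the trace of $\M$, and let $\rk X$ be the trace of the support of $X$. We write $\F$ for the ideal of operators of finite rank and $\K$ for its norm closure. The essential spectrum is the spectrum in $\M/\K$, and semi-Fredholm means left or right invertible in $\M/\K$. For $A\subset\C$, the open $r$-neighborhood of $A$ is denoted by $A^r$.

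We use the following facts from \cite{Breuer}. An operator $X$ is left invertible modulo $\K$ if and only if $\one_{[0,\epsilon]}(|X|)$ is finite for some $\epsilon>0$. The index $\tau(\ker X)-\tau(\ker X^*)$ of Fredholm operators is locally constant and is unchanged by perturbations in $\K$. When it is zero, $X=u|X|$ with $u$ unitary, so $X$ has an invertible perturbation in $X+\F$.

For $X\in1+\F$, let $\log\det X=\tau(\log|X|)\in[-\infty,\infty)$. By \cite{FK,Brown}, this determinant is multiplicative, and the determinant of a block triangular operator is the product of those of its diagonal blocks. In particular, if $X=Xp$ with $p$ finite, then $\det(1+X)$ is the determinant of $p+pXp$ in $p\M p$, and
\begin{equation}\label{eqn:rank}
\log\det(1+X)\le\rk(X)\log(1+\|X\|).
\end{equation}
On $1+\M p$, the function $\log\det$ is upper semicontinuous in norm and is continuous at invertible operators. Along a holomorphic map into $1+\M p$ it is subharmonic or identically $-\infty$, and it is harmonic where the map is invertible.

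We also need the compactness theorem for subharmonic functions \cite[Section 3.2]{Ho}. A sequence that is locally uniformly bounded above on a domain either tends to $-\infty$ locally uniformly, or has a subsequence $w_k$ converging in $L^1_{\rm loc}$ to a subharmonic function $w$. In the latter case $\limsup w_k\le w$ everywhere, with equality almost everywhere.

Suppose now that $T$ satisfies {\bf (I)}, and put $\Omega=\C\setminus\sigma_e(T)$. Each point of $\Omega$ lies in a disc on which $T+C-\lambda$ is invertible for some $C\in\F$. On such a disc we set
\begin{equation}\label{eqn:L}
L_S(\lambda)=\log\det\big((T+C-\lambda)^{-1}(S-\lambda)\big),\qquad S\in T+\F.
\end{equation}
Changing $C$ adds a harmonic function that does not depend on $S$.

\begin{definition}
A component $G$ of $\Omega$ is \emph{free} if $G\subset\sigma(T)$, and \emph{constrained} otherwise. We say that $S\in T+\F$ is \emph{regular} on $G$ if $L_S\not\equiv-\infty$ there. Its \emph{Brown measure} on $G$ is then $\mu_S=\frac1{2\pi}\Delta L_S$.
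\end{definition}

Thus $T$ is regular on every constrained component. If $S$ is block triangular with diagonal blocks $X$ and $Y$, where $X$ acts on a finite projection, then $\mu_S=\mu_X+\mu_Y$. Here $\mu_X=\frac1{2\pi}\Delta\,\tau(\log|X-\lambda|)$ is the usual Brown measure. An algebraic $X$ is upper triangular with scalar diagonal blocks $\lambda_jp_j$, and then $\mu_X=\sum_j\tau(p_j)\delta_{\lambda_j}$.

\begin{theorem}\label{thm:necessary}
Every $T\in\overline\Nil$ satisfies {\bf (S)}, {\bf (I)} and {\bf (P)}.
\end{theorem}

\begin{proof}
Let $N_k\to T$ with $N_k$ nilpotent. In any Banach algebra, invertibility and disconnectedness of the spectrum are open conditions. Applied to $\M$ and to $\M/\K$, this gives {\bf (S)}. Each $T-\lambda$ is a limit of invertible operators, and a one-sided invertible limit of invertible elements is invertible. Since the index is locally constant, {\bf (I)} follows.

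Let $G$ be constrained, and note that $0\notin G$. Cover $G$ by countably many discs as in \eqref{eqn:L}, with $T+C-\lambda$ invertible on their closures. On each disc, for large $k$, the functions
\[
h_k(\lambda)=\log\det\big((N_k+C-\lambda)^{-1}(N_k-\lambda)\big)
\]
are harmonic, and they are uniformly bounded above by \eqref{eqn:rank}. We have $\limsup h_k\le L_T$, and $h_k\to L_T$ off $\sigma(T)$. On the overlap of two discs, the difference of the two versions of $h_k$ converges to the harmonic function by which the two versions of $L_T$ differ.

By Harnack's theorem, a subsequence converges on each disc either to $-\infty$ or to a harmonic function $h$. The same alternative holds on overlapping discs, and the second one holds near a point of the resolvent set. It therefore holds throughout $G$. The functions $L_T-h$ agree on overlaps and define a solution of \eqref{eqn:P}.
\end{proof}

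\section{A variational principle for cutting the spectrum}\label{sec:cut}

In this section $T$ satisfies {\bf (I)}, and $\Sigma\subset\Omega$ is a finite union of closed dyadic squares. We say that $S\in T+\F$ is \emph{split over $\Sigma$} if $\sigma(S)\cap\Sigma$ consists of finitely many poles of the resolvent. A Riesz idempotent for a part of the spectrum inside $\Omega$ vanishes in $\M/\K$, so it has finite rank.

\begin{theorem}\label{thm:split}
Suppose that $T$ is regular on the components of $\Omega$ that meet $\Sigma$. Then there are $T_k\in T+\F$, split over $\Sigma$, such that $\|T_k-T\|\to0$ and $\mu_{T_k}\to\mu_T$ vaguely in $\inte\Sigma$.
\end{theorem}

We begin by reducing to a finite corner. By compactness, there is a finite projection $p$ such that $T-\lambda$ is bounded below on the range of $1-p$, uniformly for $\lambda\in\Sigma$. Let $q_\lambda$ be the projection onto the cokernel of $(T-\lambda)(1-p)$. It is Lipschitz in $\lambda$, and $\tau(q_\lambda)=\tau(p)$ by {\bf (I)}. For $E\in\M p$, put
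\[
F_\lambda(E)=q_\lambda(T+E-\lambda)p.
\]
As a map from $(1-p)\oplus p$ to $(1-q_\lambda)\oplus q_\lambda$, the operator $T+E-\lambda$ is triangular. Its first diagonal block is invertible and independent of $E$, and its second is $F_\lambda(E)$. Hence it is invertible as soon as $|F_\lambda(E)|$ is invertible in $p\M p$. Moreover, locally,
\begin{equation}\label{eqn:LF}
L_{T+E}(\lambda)=\tau\big(\log|F_\lambda(E)|\big)+\hbox{a continuous function of $\lambda$ alone},
\end{equation}
where functions of $|F_\lambda|$ are taken in $p\M p$.

\begin{lemma}\label{lem:grid}
Under the assumptions of Theorem \ref{thm:split}, let $\Gamma\subset\Sigma$ be a finite union of segments, with length measure $m$. For each $\epsilon\in(0,1)$ there is $E\in\M p$ with $\|E\|\le\epsilon$ such that
\[
\sigma(T+E)\cap\Gamma=\emptyset\qquad\hbox{and}\qquad\int(L_{T+E}-L_T)\,dm\ge-\epsilon.
\]
\end{lemma}

\begin{proof}
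Let $C_0$ be a Lipschitz constant for $q_\lambda$ and for all $F_\lambda(E)$ with $\|E\|\le1$. Put $c=(1+(1+C_0)^2)^{-1}$ and $\ell=m(\Gamma)$. For small $\delta>0$, set $K=c^2/(4\delta)$ and
\[
\Phi(E)=\int\tau\big(\log(F_\lambda^*F_\lambda+\delta^2)\big)\,dm(\lambda).
\]
Let $G_\lambda=(F_\lambda^*F_\lambda+\delta^2)^{-1}\in p\M p$ and $\tilde G_\lambda=(F_\lambda F_\lambda^*+\delta^2)^{-1}\in q_\lambda\M q_\lambda$. For $H\in\M p$, differentiation at $z=0$ gives
\[
\partial_z\Phi(E+zH)=\int\tau(G_\lambda F_\lambda^*H)\,dm,\qquad
\partial_z\partial_{\bar z}\Phi(E+zH)=\delta^2\int\tau(G_\lambda H^*\tilde G_\lambda H)\,dm.
\]

\noindent{\bf Step 1 (A maximizer).} We use the principle of Borwein and Preiss \cite{BP}: if $f$ is bounded and continuous on a closed bounded convex subset $B$ of a Hilbert space and $\iota>0$, then $f-\iota\|\cdot-E_0\|^2$ attains its maximum on $B$ for some $E_0\in B$. Apply it in $L^2(\M)$ with
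\[
B=\{E\in\M p;\ \|E\|\le2+2\ell/c^2\},\qquad f=\Phi-(K-\iota)\|\cdot\|_2^2.
\]
We obtain a maximizer $E$ of $\Phi-K\|\cdot-E_1\|_2^2$ on $B$, where $E_1=\iota E_0/K$. Take $\iota$ so small that $\|E_1\|\le\epsilon/3$ and $K\|E_1\|_2^2\le\epsilon$. Then $\Phi(E)\ge\Phi(0)-\epsilon$.

Since $\|F_\lambda G_\lambda\|\le1/(2\delta)$, the operator $E_1+K^{-1}\int F_\lambda G_\lambda\,dm$ lies in the operator norm interior of $B$. The first order condition says that $E$ is the nearest point of $B$ to it in $L^2$. Hence
\begin{equation}\label{eqn:first}
E=E_1+\frac1K\int F_\lambda G_\lambda\,dm.
\end{equation}
All small variations of $E$ are therefore allowed, and the second order condition gives
\begin{equation}\label{eqn:second}
\delta^2\int\tau(G_\lambda H^*\tilde G_\lambda H)\,dm\le K\|H\|_2^2\qquad\hbox{for all }H\in\M p.
\end{equation}

\noindent{\bf Step 2 ($\|E\|\le\epsilon$).} Let $R=12\ell/(c^2\epsilon)$. Let $a_\lambda\le p$ and $b_\lambda\le q_\lambda$ be the spectral projections of $|F_\lambda|$ and $|F_\lambda^*|$ for $[0,R\delta]$. By \eqref{eqn:second},
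\[
\int\|b_\lambda Ha_\lambda\|_2^2\,dm\le K(1+R^2)^2\delta^2\|H\|_2^2.
\]
Put $Z=\int F_\lambda G_\lambda a_\lambda\,dm=\int b_\lambda F_\lambda G_\lambda a_\lambda\,dm$. If $H$ is a partial isometry, then $\rk(b_\lambda Ha_\lambda)\le\|H\|_2^2$, so $\|b_\lambda Ha_\lambda\|_1\le\|b_\lambda Ha_\lambda\|_2\|H\|_2$. It follows that
\[
|\tau(H^*Z)|\le\frac1{2\delta}\int\|b_\lambda Ha_\lambda\|_1\,dm\le(1+R^2)\sqrt{K\ell}\,\|H\|_2^2.
\]
Taking for $H$ the polar part of $Z$, cut down by a top spectral projection of $|Z|$, we get $\|Z\|\le(1+R^2)\sqrt{K\ell}$. Since $\|F_\lambda G_\lambda(p-a_\lambda)\|\le1/(R\delta)$, \eqref{eqn:first} yields
\[
\|E\|\le\frac\epsilon3+\frac{\ell}{KR\delta}+(1+R^2)\sqrt{\ell/K}\le\epsilon
\]
for all small $\delta$.

\noindent{\bf Step 3 (No spectrum on $\Gamma$).} Suppose that $a=\one_{[0,\delta]}(|F_{\lambda_0}|)\ne0$ for some $\lambda_0\in\Gamma$. The corresponding projection $b\le q_{\lambda_0}$ of $|F_{\lambda_0}^*|$ has the same trace. Let $H$ be a partial isometry from $a$ to $b$.

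For $|\lambda-\lambda_0|\le\delta$, the norms of $F_\lambda a$ and $bF_\lambda$ are at most $(1+C_0)\delta$, and $\|q_\lambda b-b\|\le C_0\delta$. For small $\delta$, the Cauchy--Schwarz inequality then gives
\[
aG_\lambda a\ge c\,\delta^{-2}a,\qquad b\tilde G_\lambda b\ge\tfrac12c\,\delta^{-2}b.
\]
These points $\lambda$ form a subset of $\Gamma$ of length at least $\delta$. So \eqref{eqn:second} forces $K\ge c^2/(2\delta)$, contrary to the choice of $K$. Hence $|F_\lambda|\ge\delta p$ on $\Gamma$.

\noindent{\bf Step 4 (The determinant).} Subharmonic functions are integrable on segments. By \eqref{eqn:LF} and regularity, $I=\int\tau(\log|F_\lambda(0)|)\,dm$ is thus finite, and $\Phi(E)\ge2I-\epsilon$. Put
\[
t=\int\tau\big(\one_{[0,\sqrt\delta]}(|F_\lambda(E)|)\big)\,dm.
\]
Then $\Phi(E)\le C+t\log(2\delta)$ with $C$ independent of $\delta$, so $t\to0$ as $\delta\to0$. By Step 3,
\[
0\le\Phi(E)-2\int\tau\big(\log|F_\lambda(E)|\big)\,dm\le t\log2+\delta\ell\,\tau(p).
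\]
The right side is less than $\epsilon$ for small $\delta$, and the lemma follows from \eqref{eqn:LF}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:split}]
Let $\Gamma_k$ be the part of the dyadic grid of mesh $2^{-k}$ that lies in $\Sigma$, and let $m_k$ be $2^{-k-1}$ times its length measure. Let $E_k$ be given by Lemma \ref{lem:grid} with $\epsilon=1/k$. Choose a subharmonic $w$ near $\Sigma$ with $\Delta w=2\pi\mu_T$. The functions $w_k=L_{T+E_k}+(w-L_T)$ are well defined, subharmonic and locally uniformly bounded above, and $\limsup w_k\le w$.

The measures $m_k$ converge weakly to area on $\Sigma$, and they give mass $O(s)$ to discs of radius $s$, uniformly in $k$. Their logarithmic potentials therefore converge locally uniformly, so $\int w\,dm_k\to\int_\Sigma w$. Thus $\liminf\int w_k\,dm_k\ge\int_\Sigma w$, and no subsequence tends to $-\infty$ on a component that meets $\Sigma$.

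Let $w'\le w$ be the limit of a subsequence. For a radial mollifier $\varphi$ we have $w_k\le w_k*\varphi$, and so $\int_\Sigma w\le\int_\Sigma w'*\varphi$. Shrinking $\varphi$ gives $w'=w$ almost everywhere on $\Sigma$. Hence $\mu_{T+E_k}\to\mu_T$ vaguely in $\inte\Sigma$.

By the Riesz functional calculus, $T+E_k$ is block triangular. It has one finite block for each open square of the grid, and a last block whose spectrum misses $\Sigma$. By Lemma \ref{lem:radius}, each finite block is within $4\cdot2^{-k}$ of the center of its square plus a nilpotent. Making these replacements gives $T_k$, and it moves the Brown measure only inside the squares.
\end{proof}

\section{Two improvements of the potential}\label{sec:improve}

The spectrum of $T$ can be much larger than the support of $\mu_T$. We shall need both the potential and the eigenvalues to be present near every point of it. The next theorem provides this.

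\begin{theorem}\label{thm:improve}
Let $T$ satisfy {\bf (I)} and {\bf (P)}. Let $\Omega'$ be a union of finitely many components of $\Omega$, and let $\Sigma\subset\Omega'$ be a finite union of closed dyadic squares. Let $\Lambda\subset\sigma(T)\cap\Omega'$ be a finite set that meets each free component of $\Omega'$, and let $r>0$. Then there are a subharmonic function $w$ on $\Omega'$ and operators $T_n\in T+\F$ such that:
\begin{enumerate}
\item $\|T_n-T\|\le r$ and $\sigma(T_n)\subset\sigma(T)^r$;
\item $T_n$ is split over $\Sigma$, and each point of $\Lambda\cap\inte\Sigma$ is an eigenvalue of $T_n$;
\item $\mu_{T_n}\to\frac1{2\pi}\Delta w$ vaguely in $\inte\Sigma$;
\item $w=0$ off $\sigma(T)^r$, and on the constrained components $w\ge0$, with $w>0$ at the points of $\Lambda$.
\end{enumerate}
\end{theorem}

The first improvement raises the potential by means of random phases.

\begin{lemma}\label{lem:phases}
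In the setting of Theorem \ref{thm:improve}, let $\epsilon>0$. There are a subharmonic $w$ satisfying (4) and operators $S_n\in T+\F$, regular on $\Omega'$, such that $\|S_n-T\|\le\epsilon$ and $\mu_{S_n}\to\frac1{2\pi}\Delta w$ vaguely in $\Omega'$.
\end{lemma}

\begin{proof}
We first normalize the potentials. On a constrained component, put $v_S=L_S+(v-L_T)$, with $v$ as in \eqref{eqn:P}. On a free component, use the same formula, with a fixed regular element of $T+\F$ in place of $T$ and any subharmonic potential of its Brown measure in place of $v$. The term in parentheses is harmonic on each disc, and $v_S$ is defined on all of $\Omega'$.

Fix $\lambda$, an operator $S$ with $v_S(\lambda)>-\infty$, and an operator $E=Ef$ with $\tau(f)=t<\infty$. The function $g(z)=v_{S+zE}(\lambda)$ is subharmonic on $\C$. Factoring out $1-f+zf$ shows that $g(z)\le t\log|z|+O(1)$ at infinity. Hence, for some measure $\beta$ of mass at most $t$,
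\[
g(z)=\hbox{const}+\int\log\frac{|z-\zeta|}{\max(1,|\zeta|)}\,d\beta(\zeta).
\]
If $z$ is uniform on the unit circle, the integrand has mean zero and variance at most $\pi^2/12$. Therefore
\begin{equation}\label{eqn:variance}
\mathbb E\,g(z)\ge g(0),\qquad\operatorname{Var}g(z)\le t^2.
\end{equation}
Equality holds in the first relation if $S+zE-\lambda$ is invertible for $|z|\le1$.

Write $\Lambda=\{\lambda_1,\dots,\lambda_J\}$ and $T-\lambda_j=u_j|T-\lambda_j|$ with $u_j$ unitary. Choose $\kappa>0$ so small that $J\kappa\le\epsilon$, that $J\kappa\|(T-\lambda)^{-1}\|<1$ off $\sigma(T)^{r/2}$, and that the nonzero projections $f_j=\one_{[0,\kappa/3]}(|T-\lambda_j|)$ are finite. Divide $f_j$ into $n$ projections $f_{jk}$ of equal trace that commute with $|T-\lambda_j|$. With independent uniform phases $z_{jk}$, set
\[
S=T+\kappa\sum_{j,k}z_{jk}u_jf_{jk}.
\]
Every partial sum of the perturbation has norm at most $J\kappa$.

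Add the terms one at a time. By \eqref{eqn:variance}, if the potential at $\lambda$ is initially finite, then it changes by a nonnegative drift plus a martingale of variance $O(1/n)$, uniformly in $\lambda$. On the constrained components we thus have
\[
\mathbb E\,(v_S-v)^-=O(n^{-1/2}),\qquad\hbox{and}\qquad\mathbb E\,|v_S|=O(n^{-1/2})\ \hbox{ off }\sigma(T)^{r/2}.
\]
At the point $\lambda_j$, add the terms with index $j$ first. They replace the singular values in $[0,\kappa/3]$ by values that are at least $2\kappa/3$. The potential is then at least a finite constant $\alpha_j$, independent of $n$, with $\alpha_j\ge v_T(\lambda_j)+\tau(f_j)\log2$. Adding the remaining terms gives $\mathbb E\,(v_S(\lambda_j)-\alpha_j)^-=O(n^{-1/2})$.

Integrate the first two estimates against a Gaussian weight in $\lambda$, and choose realizations $S_n$ for which all these errors tend to zero. By \eqref{eqn:rank}, the functions $v_{S_n}$ are locally uniformly bounded above. By the estimates, they do not tend to $-\infty$ on any component. A subsequence therefore converges in $L^1_{\rm loc}(\Omega')$ to a subharmonic $w$. It vanishes off $\sigma(T)^r$, dominates $v$ on the constrained components, and satisfies $w(\lambda_j)\ge\alpha_j$.
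\end{proof}

The second improvement creates eigenvalues of very small multiplicity.

\begin{lemma}\label{lem:eigen}
Let $S\in T+\F$ be split over $\Sigma$. Let $\lambda_1,\dots,\lambda_J\in\inte\Sigma$ satisfy $\one_{[0,\epsilon]}(|S-\lambda_j|)\ne0$. Then there are $S_k\in T+\F$, split over $\Sigma$ and having each $\lambda_j$ as an eigenvalue, such that $\|S_k-S\|\le(J+2)\epsilon$ and $\mu_{S_k}\to\mu_S$ vaguely in $\inte\Sigma$.
\end{lemma}

\begin{proof}
For small $\eta>0$, choose successively orthogonal projections $e_j\le\one_{[0,\epsilon]}(|S-\lambda_j|)$ of trace $\eta$, and let $e=\sum e_j$. The operator $S-\sum(S-\lambda_j)e_j$ is triangular, with diagonal blocks $\sum\lambda_je_j$ and $Y=(1-e)S(1-e)$.

In each component of $\inte\Sigma$, fix a point $z_i\notin\sigma(S)$ different from the $\lambda_j$. Fix $c<\epsilon$ with $0<c<\|(S-z_i)^{-1}\|^{-1}$ for all $i$. Then $Y-z_i$ is bounded below by $c$ on a subspace of codimension at most $J\eta$, so $\one_{[0,c)}(|Y-z_i|)$ has trace at most $J\eta$. Write $Y-z_1=u|Y-z_1|$ with $u$ unitary, and add $\frac c4u\one_{[0,c)}(|Y-z_1|)$ to $Y$. Repeat this at $z_2,z_3,\dots$ with the coefficients $c/4^2,c/4^3,\dots$. The result is an operator $Y_\eta$ with $\|Y_\eta-Y\|\le\epsilon$ and $\rk(Y_\eta-Y)=O(\eta)$, whose resolvents at the $z_i$ are bounded independently of $\eta$.

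Let $S_\eta$ be the triangular operator above, with $Y_\eta$ in place of $Y$. By \eqref{eqn:rank}, we have $L_{S_\eta}-L_S\le O(\eta)$ locally uniformly off $\sigma(S)$, and $L_{S_\eta}-L_S\ge-O(\eta)$ at each $z_i$. The difference is subharmonic on $\inte\Sigma$ minus a finite set, so it tends to zero there in $L^1_{\rm loc}$. The compactness theorem, applied to $L_{S_\eta}$, extends the convergence across that finite set. Thus $\mu_{S_\eta}\to\mu_S$ vaguely in $\inte\Sigma$. It remains to apply Theorem \ref{thm:split} to the block $Y_\eta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:improve}]
Take $w$ and $S_n$ from Lemma \ref{lem:phases}. By Theorem \ref{thm:split}, we may replace $S_n$ by operators within $2\epsilon$ of $T$ that are split over $\Sigma$, and keep the limit of the Brown measures in $\inte\Sigma$. For $\lambda\in\Lambda$, the operator $T-\lambda$ has index zero and is not invertible, so it is not bounded below. Lemma \ref{lem:eigen} therefore applies with $3\epsilon$ in place of $\epsilon$. A diagonal choice gives (2) and (3), and (1) holds if $\epsilon$ is small enough.
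\end{proof}

\section{Sweeping eigenvalues in a finite corner}\label{sec:finite}

All measures in this section are finite and compactly supported. We write
\[
u_\nu(z)=\int\log|1-\zeta/z|\,d\nu(\zeta),\qquad\hbox{so that}\qquad\Delta u_\nu=2\pi\big(\nu-\nu(\C)\delta_0\big).
\]
For measures of equal mass, $d_\infty(\nu,\nu')$ is the least $t$ for which they have a coupling carried by $\{|z-z'|\le t\}$. A \emph{bump of radius $s$} is a smooth radial probability density that is positive exactly on the open disc of radius $s$. We identify densities with measures.

\begin{theorem}\label{thm:finite}
Let $\Lambda\ni0$ be a finite set with $\Lambda^r$ connected. Suppose that $\nu_n\to\nu$ weakly, that $u_\nu\ge0$, and that
\[
\Lambda\subset\supp\nu_n\subset\overline{\Lambda^r},\qquad\Lambda\subset\supp u_\nu\subset\overline{\Lambda^r}.
\]
Then for all large $n$, every algebraic operator $X$ in a finite corner of $\M$ with $d_\infty(\mu_X,\nu_n)\le r$ is within $50r$ of a nilpotent in that corner.
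\end{theorem}

We start with normal operators. In a $\mathrm{II}_1$ factor, the distance between the unitary orbits of two normal operators is at most the $d_\infty$ distance of their distributions. Indeed, a coupling can be realized by commuting normal operators, and normal operators with the same distribution are approximately unitarily equivalent.

Let $\N$ be the set of nonzero measures $\nu$ such that, in every $\mathrm{II}_1$ factor, the normal operators with distribution proportional to $\nu$ are limits of nilpotents. It is closed under sums, positive multiples and $d_\infty$ limits. The next lemma uses weighted shifts with slowly varying weights, as in \cite{Hedlund,Berg}.

\begin{lemma}\label{lem:move}
Let $\alpha$ be a bump of radius $s$. For $a>0$, let $\alpha^a$ be the law of $e^t\zeta$, where $\zeta\sim\alpha$ and $t$ is independent and uniform on $[-a,a]$.
\begin{enumerate}
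\item $\alpha\in\N$.
\item If $\nu\in\N$, $c>0$ and $\nu\ge c\,\alpha(\cdot-z_0)$, then $\nu+c\,(\alpha^a-\alpha)(\cdot-z_0)\in\N$.
\item $\alpha^a$ is a bump of radius $e^as$, and $\alpha^a-\alpha=\frac1{2\pi}\Delta g$ for a smooth function $g\ge0$, $g\not\equiv0$, supported in $\{|z|\le e^as\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a continuous $\omega:[0,1]\to[0,\infty)$, let $V_k$ be the cyclic shift on $\C^{2k}$ with weights $\omega(|i|/k)$, $-k<i\le k$. Then $\|V_k^*V_k-V_kV_k^*\|\to0$. Lin's theorem \cite{Lin} says that any bounded sequence of matrices with this property satisfies $\|V_k-N_k\|\to0$ for some normal matrices $N_k$. Computing $*$-moments shows that the eigenvalue distributions of $N_k$ converge weakly to the law of $\omega(x)e^{i\theta}$, with $x$ and $\theta$ independent and uniform. The support of this law is the connected set $\{\min\omega\le|z|\le\max\omega\}$. Comparing singular values shows that $\sigma(N_k)$ lies within $o(1)$ of it. By Lemma \ref{lem:transport}, the convergence holds in $d_\infty$.

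For (1), let $\omega$ be the quantile function of $|\zeta|$. Then $\omega(0)=0$, so $V_k$ is nilpotent.

For (2), let $\omega(x)=e^{a(2x-1)}$. The weights have product $1$, so $V_k$ is similar to the unweighted cyclic shift $U_k$. If $A$ is normal with distribution $\alpha$, then so is $A\otimes U_k$, by rotation invariance. We can therefore realize $\nu$ by a normal operator $N'\oplus(z_0+A\otimes U_k)$. Since $\overline\Nil$ is invariant under similarity, it contains $N'\oplus(z_0+A\otimes V_k)$. This operator is within $o(1)$ of the normal operator $N'\oplus(z_0+A\otimes N_k)$, whose distribution converges in $d_\infty$ to the required measure.

For (3), the logarithmic potential of a radial measure is the integral of $\max(\log|z|,\log|\zeta|)$. The claim follows from Jensen's inequality in the variable $t$.
\end{proof}

\begin{lemma}\label{lem:seed}
Let $O\ni0$ be open and connected, and let $Q\subset O$ be compact. There is a smooth density $j\in\N$, positive on $Q$, such that $u_j\ge0$ and both $j$ and $u_j$ have compact support in $O$.
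\end{lemma}

\begin{proof}
Let $P$ be the set of points at which some density with the other required properties is positive. It is open, and it contains $0$ by Lemma \ref{lem:move}(1). Let $z\in O$ be a limit point of $P$, and choose $z_0\in P$, $z_0\ne z$, very close to $z$. Apply Lemma \ref{lem:move}(2) at $z_0$, with $c$ and $s$ small and with $e^as=2|z-z_0|$. By part (3), this shows that $z\in P$. Hence $P=O$, and a finite sum of such densities is positive on $Q$.
\end{proof}

We call a smooth density $\rho$ \emph{admissible} if $\supp\rho$ is connected and contains $0$, $u_\rho\ge0$, and $u_\rho=0$ off $\supp\rho$.

\begin{proposition}\label{prop:admissible}
Every admissible density belongs to $\N$.
\end{proposition}

\begin{proof}
Put $Q=\supp\rho$, and fix $t,\eta>0$. By Lemma \ref{lem:seed}, there is $j\in\N$ supported in $Q^{2t}$ and positive on $\overline{Q^t}$. Let $\rho_0$ be a multiple of a bump of radius $s<t/2$, with the same mass as $\rho$. The function $u=u_\rho-u_{\rho_0}$ is smooth and supported in $Q^{t/2}$. It equals $u_\rho$ for $|z|\ge s$. For $|z|\le s$, the logarithmic potential of $\rho_0$ is at most $\rho(\C)\log s$. So $u\ge0$ if $s$ is small.

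Use the function $g$ of Lemma \ref{lem:move}(3), with small support, as a mollifier, and pass to Riemann sums. This approximates $u$ in $C^2$ by a finite sum $u'=\sum_ic_i\,g(\cdot-z_i)$, with $c_i>0$ and all terms supported in $Q^t$. If the approximation is close enough, then
\[
\eta j+\rho_0+\frac\theta{2\pi}\Delta u'\ \ge\ \frac\eta2\,j\qquad\hbox{for }0\le\theta\le1.
\]
Start from $\eta j+\rho_0\in\N$, and go $k$ times through the list of moves of Lemma \ref{lem:move}(2) with centers $z_i$ and weights $c_i/k$. Every intermediate density is within $O(1/k)$ of the segment above, so all the moves are allowed when $k$ is large. Hence $\eta j+\rho_0+\frac1{2\pi}\Delta u'\in\N$.

Letting $u'\to u$ and then $\eta\to0$, we see that $\rho$ is a weak limit of elements of $\N$ supported in $Q^{2t}$. After normalizing their masses, Lemma \ref{lem:transport} shows that $\rho$ is at distance at most $14t$ from $\N$. Now let $t\to0$.
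\end{proof}

The next lemma passes from normal to triangular operators. It is essential that it produces an exact similarity, since we have no bound on the condition number.

\begin{lemma}\label{lem:triangular}
Let $X$ be algebraic in a finite corner, and let $\rho$ be a density with $d_\infty(\mu_X,\rho)\le t$. Then $X$ is within $2t$ of an operator that is similar to a normal operator with distribution $\rho$.
\end{lemma}

\begin{proof}
Write $X$ in upper triangular form with diagonal blocks $\lambda_ip_i$. Take a square grid with cells of diameter less than $t$. Cut each cell into vertical strips, whose $\rho$-masses are the amounts that a coupling sends to that cell from the different blocks. This gives $\rho=\sum\rho_i$, where $\rho_i$ has mass $\tau(p_i)$ and is supported within $2t$ of $\lambda_i$, and the supports overlap only in sets of area zero.

We replace $\lambda_ip_i$, in order, by a normal operator $N_i$ with distribution $\rho_i$. Suppose that the corner formed by the previous blocks is similar to a normal operator $A$ with distribution $\rho'=\rho_1+\dots+\rho_{i-1}$. After this similarity, the next corner has the form $\left(\begin{smallmatrix}A&B\\0&N_i\end{smallmatrix}\right)$, where $B$ does not depend on $N_i$.

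Let $O$ be an open neighborhood of $\supp\rho'\cap\supp\rho_i$ with $\rho'(O)+\rho_i(O)<\tau(p_i)$. The right support of $\one_O(A)B$ has trace at most $\rho'(O)$. We can thus choose $N_i$ so that $\one_O(N_i)$ is orthogonal to it, and then
\[
B=\one_{O^c}(A)\,B+\one_O(A)\,B\,\one_{O^c}(N_i).
\]
Each of the two terms connects parts of $A$ and $N_i$ with disjoint spectra. By Rosenblum's theorem \cite{Ros}, the equation $AY-YN_i=-B$ therefore has a solution, given by contour integrals in $\M$. So the corner is similar to $A\oplus N_i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:finite}]
By Proposition \ref{prop:admissible} and Lemma \ref{lem:triangular}, it suffices to find an admissible density within $22r$ of $\nu_n$.

Let $\varphi$ be a bump of radius $2r$. Put $\rho_n=\nu_n*\varphi$ and $\rho=\nu*\varphi$, so that $\rho_n\to\rho$ smoothly and $\rho_n>0$ on $\Lambda^{2r}$. Since $u_\rho=u_\nu*\varphi+\nu(\C)u_\varphi$, we have $u_\rho\ge0$ and
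\[
O:=\{u_\rho>0\}=(\supp u_\nu)^{2r},\qquad\Lambda^{2r}\subset O\subset\Lambda^{3r}.
\]
The set $O$ is connected and contains $\{\rho>0\}=(\supp\nu)^{2r}$.

Let $D=O\setminus\{\rho>0\}$. On the disc of radius $2r$ about a point of $D$, the function $u_\nu$ is superharmonic, nonnegative and not identically zero, hence positive. So $D=\supp u_\nu\setminus\{\rho>0\}$, which is a compact subset of $\overline{\Lambda^r}$.

Choose $\zeta\in C_c^\infty(O)$ equal to $1$ on an open set $O'$ with $D\cup\{0\}\subset O'\subset\Lambda^{2r}$. Define
\[
u_n^*=u_\rho+\zeta\,(u_{\rho_n}-u_\rho),\qquad\rho_n^*=\frac1{2\pi}\Delta u_n^*+\rho_n(\C)\delta_0.
\]
Then $\rho_n^*$ is smooth and has the same mass as $\rho_n$, and $u_{\rho_n^*}=u_n^*$. It equals $\rho_n$ on $O'$, equals $\rho$ off $\supp\zeta$, and converges uniformly to $\rho$. Since $\rho$ has a positive lower bound on $\supp\zeta\setminus O'$, we get $\{\rho_n^*>0\}=O$ for large $n$. On $\supp\zeta$, the function $u_\rho$ is at least a positive multiple of $1+\big|\log|z|\big|$, so $u_n^*\ge0$ for large $n$. Thus $\rho_n^*$ is admissible.

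It remains to compare $\rho_n^*$ with $\rho_n$. Their difference is $\beta_n=\frac1{2\pi}\Delta\theta_n$, where $\theta_n=(1-\zeta)(u_{\rho_n}-u_\rho)$, and it is carried by $\overline{\Lambda^{3r}}\setminus D$. Every point of this set is within $3r$ of $\supp\nu$. Indeed, it either lies in $\{\rho>0\}$ or is within $r$ of $\partial O$, and $\partial O\subset\supp\rho$ because $D$ is compact in $O$.

Let $Q$ be the closed $3r$-neighborhood of $\supp\nu$. Cover $Q$ by finitely many open discs of radius $5r$ centered in $\supp\nu$, and let $A$ be a component of their union. We claim that $\beta_n(A)=0$. Up to a constant factor, this mass is a sum of fluxes of $\nabla\theta_n$ through finitely many smooth Jordan curves in $A\setminus Q$. Each curve misses $\{\rho>0\}$, so it lies in one of the disjoint closed sets $D$ and $\C\setminus O$. In the first case, $\theta_n$ vanishes near the curve. In the second case, the curve misses the connected set $\overline{\Lambda^{3r}}$, so it encloses all or none of $\beta_n$. The flux is zero in both cases, which proves the claim.

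As $\beta_n\to0$ in total variation, Lemma \ref{lem:transport} gives $d_\infty(\rho_n,\rho_n^*)\le20r$ for large $n$. Finally, $d_\infty(\nu_n,\rho_n)\le2r$.
\end{proof}

\section{Operators with spectrum near the essential spectrum}\label{sec:infinite}

\begin{theorem}\label{thm:infinite}
Let $X\in\M$ satisfy {\bf (I)}. Suppose that $\sigma_e(X)$ is connected and contains $0$, and that $\sigma(X)\subset U:=\sigma_e(X)^r$. Then $\dist(X,\Nil)\le4r$.
\end{theorem}

Let $Z_+$ be the direct sum of countably many copies of multiplication by $z$ on the Bergman space $A^2(U)$. Let $Z_-$ be the adjoint of the same operator for the conjugate domain. Both have spectrum and essential spectrum $\overline U$. Division by $z-\zeta$ gives a left inverse of $\zeta-Z_+$ that is holomorphic in $\zeta\in U$. Likewise, $\zeta-Z_-$ has a holomorphic right inverse.

We use two theorems about $B(H)$. The first is the theorem of \cite{AFV} quoted in the introduction. Since $(Z_-\oplus Z_+)-\zeta$ is not semi-Fredholm for any $\zeta\in\overline U$, it shows that $Z_-\oplus Z_+$ is a limit of nilpotents. The second is the following case of the similarity orbit theorem of Apostol, Herrero and Voiculescu \cite{AHV}, \cite[Chapter 9]{AFHV}.
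\begin{quote}
If $\sigma(Z)=\sigma_e(Z)$ is connected and has more than one point, then every normal operator with spectrum $\sigma(Z)$ is a norm limit of operators similar to $Z$.
\end{quote}
All infinite projections of $\M$ are equivalent, so each infinite corner can be identified with $B(H)\bar\otimes\M$. The next lemma is a form of Rota's model \cite{Rota}.

\begin{lemma}\label{lem:rota}
Let $g\in\M$ be a projection, and let $X_0\in g\M g$ have spectrum in $U$. Then $(Z_+\otimes1)\oplus X_0$ is a limit of operators similar to $Z_+\otimes1$, by similarities with entries in $\M$.
\end{lemma}

\begin{proof}
Consider Bergman functions on $U$ with values in the range of $g$. Each such function $F$ has a unique representation $F=(z-X_0)f+\xi$, with $f$ a Bergman function and $\xi$ a constant. Indeed, for a contour in $U$ around $\sigma(X_0)$,
\[
\xi=\frac1{2\pi i}\oint(\zeta-X_0)^{-1}F(\zeta)\,d\zeta,\qquad
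f(z)=\frac1{2\pi i}\oint\frac{(\zeta-X_0)^{-1}F(\zeta)}{\zeta-z}\,d\zeta
\]
for $z$ inside the contour, and $f=(z-X_0)^{-1}(F-\xi)$ elsewhere. The map $(f,\xi)\mapsto F$ is thus invertible, and it has entries in $\M$. It turns multiplication by $z$ into $(f,\xi)\mapsto(zf+\xi,X_0\xi)$. Rescaling $\xi$ makes the off-diagonal entry as small as we wish. Finally, $Z_+\otimes1$ absorbs one more Bergman shift of multiplicity $g$ as a direct summand.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:infinite}]
Choose distinct $\lambda_1,\dots,\lambda_k\in\sigma_e(X)$ such that each point of $\overline U$ is within $2r$ of one of them. Let $D_0\in B(H)$ be diagonal with these eigenvalues, each of infinite multiplicity. It is within $2r$ of a normal operator with spectrum $\overline U$. We can therefore fix operators $A_\pm$ similar to $Z_\pm$ with $\|A_\pm-D_0\|\le3r$.

By {\bf (I)}, no $X-\lambda_i$ is semi-Fredholm. Lemma \ref{lem:sub} then gives mutually orthogonal infinite projections $e_i,e_i'$ for which $\|(X-\lambda_i)e_i\|$ and $\|e_i'(X-\lambda_i)\|$ are as small as we wish. Put $e=\sum e_i$ and $e'=\sum e_i'$. With respect to $e$, $1-e-e'$ and $e'$, we have
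\[
X':=\sum_i\lambda_i(e_i+e_i')+(1-e')X(1-e)=\begin{pmatrix}D&B_1&B_3\\0&X_0&B_2\\0&0&D'\end{pmatrix}.
\]
We may assume that $\|X'-X\|<r/2$ and $\sigma(X')\subset U$. Then $\sigma(X_0)\subset\sigma(X')\cup\{\lambda_i\}\subset U$. Fix a contour $\gamma$ in $U$ around $\sigma(X_0)\cup\{\lambda_i\}$.

Let $\delta>0$. Apply Lemma \ref{lem:sub} to $B_3$, and to $B_1(\zeta-X_0)^{-1}B_2$ for $\zeta$ in a fine finite subset of $\gamma$. This lets us shrink the $e_i,e_i'$ to infinite subprojections for which
\begin{equation}\label{eqn:corner}
B_3=0,\qquad\|B_1(\zeta-X_0)^{-1}B_2\|\le\delta\quad\hbox{on }\gamma.
\end{equation}
The discarded projections join the middle block. This adds only the points $\lambda_i$ to its spectrum. By triangularity, it replaces $B_3$ and $B_1(\zeta-X_0)^{-1}B_2$ by their compressions, as \eqref{eqn:corner} requires.

Identify the first and last corners with $B(H)\bar\otimes\M$ so that $D$ and $D'$ become $D_0\otimes1$. Replace $D$ by $A_-\otimes1$ and $D'$ by $A_+\otimes1$, at a cost of at most $3r$. Let $R(\zeta)$ be a holomorphic right inverse of $\zeta-A_-$, and put
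\[
Y=\frac1{2\pi i}\oint_\gamma(R(\zeta)\otimes1)B_1(\zeta-X_0)^{-1}\,d\zeta.
\]
As in \cite{DR}, we have $(A_-\otimes1)Y-YX_0=-B_1$. By \eqref{eqn:corner}, $\|YB_2\|<r/2$ if $\delta$ is small, since $R$ and $\gamma$ do not depend on $\delta$.

Replace $B_3$ by $YB_2$. Conjugation by $1+Y$ now removes both off-diagonal entries of the first row. The entry $B_2$ is removed in the same way, using a holomorphic left inverse of $\zeta-A_+$. So $X$ is within $4r$ of an operator similar to $(Z_-\otimes1)\oplus X_0\oplus(Z_+\otimes1)$. By Lemma \ref{lem:rota}, this is a limit of operators similar to $(Z_-\oplus Z_+)\otimes1\in\overline\Nil$.
\end{proof}

\section{Sufficiency of the three conditions}\label{sec:main}

\begin{theorem}\label{thm:main}
If $T\in\M$ satisfies {\bf (S)}, {\bf (I)} and {\bf (P)}, then $T\in\overline\Nil$.
\end{theorem}

\begin{proof}
Fix $r>0$, and put $U=\sigma_e(T)^r$ and $V=\sigma(T)^r$.

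\noindent{\bf Step 1 (Two blocks).} Choose a smooth $\chi$ with values in $[0,1]$ such that $\chi=0$ near $\sigma_e(T)$ and $1-\chi$ has compact support in $U$. Only finitely many components of $\Omega$ meet $\supp\chi$, and we let $\Omega'$ be their union. Put $Q=\supp\chi\cap\overline V$. Choose $s>0$ with $s<r/2$ and $3s<\dist(\supp\chi,\sigma_e(T))$. Let $\Sigma\subset\Omega'$ be a finite union of closed dyadic squares whose interior contains $\overline{Q^{2s}}$.

Let $\Lambda\subset\sigma(T)$ be a finite set that contains $0$, meets each free component of $\Omega'$, and satisfies $\sigma(T)\subset\Lambda^r$. Apply Theorem \ref{thm:improve} to $\Lambda\cap\Omega'$, with $r/2$ in place of $r$, to obtain $w$ and $T_n$. The Riesz subspace for the eigenvalues in $\overline{Q^{2s}}$ gives
\[
T_n=\begin{pmatrix}X_n&*\\0&Y_n\end{pmatrix},
\]
where $X_n$ is algebraic on a finite projection and $\sigma(Y_n)\subset V\setminus Q\subset U$. Along a subsequence, $\mu_{X_n}$ converges weakly to a measure $\mu$ that agrees with $\frac1{2\pi}\Delta w$ on $Q^{2s}$.

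\noindent{\bf Step 2 (Mass from the essential spectrum).} Let $\varphi$ be a bump of radius $s$. Near $\supp\chi$, put $\tilde w=w*\varphi$ on the constrained components. On the free components, add to $w*\varphi$ a constant that makes it positive on $\supp\chi$. Then $\chi\tilde w$ is smooth and nonnegative, is supported in $\overline V$, vanishes near $0$, and is positive on $\Lambda\setminus U$.

On $\supp\chi$ we have $\Delta\tilde w=2\pi\mu*\varphi$. Indeed, this holds on $Q$ by Step 1, and both sides vanish off $\overline V$. Hence the smooth function
\[
\beta=\frac1{2\pi}\Delta(\chi\tilde w)-\mu*\varphi
\]
has compact support in $U$. Let $j$ be given by Lemma \ref{lem:seed} for the open set $U$ and the compact set $\supp\beta\cup(\Lambda\cap U)$. For a large constant $C$, the function $\nu^+=\beta+Cj$ is nonnegative, and it is positive on $\Lambda\cap U$. Put
\[
\nu_n=\mu_{X_n}*\varphi+\nu^+,\qquad\nu=\mu*\varphi+\nu^+.
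\]
Then $\nu_n\to\nu$ and $u_\nu=\chi\tilde w+Cu_j\ge0$. Every point of $\Lambda\setminus U$ is an eigenvalue of $X_n$. So the supports of $\nu_n$ and $u_\nu$ contain $\Lambda$, and they lie in $\overline V\subset\overline{\Lambda^{2r}}$. By {\bf (S)}, $\Lambda^{2r}$ is connected. Theorem \ref{thm:finite} therefore applies with $2r$ in place of $r$. Fix an $n$ for which its conclusion holds.

\noindent{\bf Step 3 (Conclusion).} Choose a finitely supported measure $\sum t_i\delta_{z_i}$, with $z_i\in\sigma_e(T)$, within $2r$ of $\nu^+$ in $d_\infty$. The operator $Y_n$ satisfies {\bf (I)} and has the same essential spectrum as $T$. So there are orthogonal projections $f_i$ of traces $t_i$ for which $\|(Y_n-z_i)f_i\|$ is as small as we wish. After a perturbation of norm less than $r$ that keeps its spectrum in $U$, the operator $Y_n$ is thus triangular, with diagonal blocks $\sum z_if_i$ and $Y$, where $\sigma(Y)\subset U$.

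Group $X_n$ and $\sum z_if_i$ into one algebraic block $X$. Then $d_\infty(\mu_X,\nu_n)\le2r$, so $\dist(X,\Nil)\le100r$ by Theorem \ref{thm:finite}. By Theorem \ref{thm:infinite}, $\dist(Y,\Nil)\le4r$. A block triangular operator with nilpotent diagonal blocks is nilpotent. Hence $\dist(T,\Nil)\le102r$, and $r$ was arbitrary.
\end{proof}

\section{The case of normal operators}\label{sec:normal}

Let $N\in\M$ be normal, and put $\mu(A)=\tau(\one_A(N))$. Then $\sigma_e(N)$ is the set of points all of whose neighborhoods have infinite measure, and {\bf (I)} holds automatically. Splitting off the spectral projection of a small disc shows that $\mu_N=\mu$ off $\sigma_e(N)$. We thus obtain the analogue of Herrero's theorem.

\begin{corollary}\label{cor:normal}
A normal operator $N\in\M$ is a limit of nilpotents if and only if it satisfies {\bf (S)} and, on each component of $\C\setminus\sigma_e(N)$ not contained in $\sigma(N)$, the measure $2\pi\mu$ is the Laplacian of a nonnegative subharmonic function that vanishes off $\sigma(N)$. In particular, assuming {\bf (S)}:
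\begin{enumerate}
\item if $\partial\sigma(N)\subset\sigma_e(N)$, then $N\in\overline\Nil$;
\item if $\sigma(N)\setminus\sigma_e(N)$ has area zero, then $N\in\overline\Nil$ if and only if $\sigma(N)=\sigma_e(N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (1) and (2) need an argument. In case (1), each constrained component misses $\sigma(N)$, and $v=0$ solves \eqref{eqn:P}. In case (2), all components are constrained and a solution of \eqref{eqn:P} vanishes almost everywhere. So a solution exists exactly when $\mu=0$ off $\sigma_e(N)$.
\end{proof}

\begin{remark}
The spectrum and the essential spectrum alone do not decide the question. Let $N=N_0\oplus0$, where $N_0$ is normal on a finite projection and has distribution $(1+a\operatorname{Re}z)\,dA$ on the unit disc, with $0\le a<1$. For every $a$, the spectrum is the closed disc and $\sigma_e(N)=\{0\}$. For $a=0$, the function $u_{\mu_{N_0}}$ solves \eqref{eqn:P}, so $N\in\overline\Nil$. For $a>0$, a solution of $\Delta v=2\pi\mu$ on $\C\setminus\{0\}$ that vanishes outside the disc is unique. Its first Fourier mode is
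\[
\frac{\pi a}4\,\frac{(1-|z|^2)^2}{|z|}\cos(\arg z),
\]
while its radial part grows only logarithmically at $0$, and it has no other modes. It therefore changes sign, and $N\notin\overline\Nil$.
\end{remark}

\appendix
\section{Three elementary lemmas}

The first lemma is a variant of the estimates in \cite{AV,AS}.

\begin{lemma}\label{lem:radius}
An element $X$ of a von Neumann algebra with spectral radius less than $r$ is within $4r$ of a nilpotent element.
\end{lemma}

\begin{proof}
The operator $h=\sum_{n\ge0}r^{-2n}X^{*n}X^n$ is bounded, $h\ge1$, and $\|h^{1/2}Xh^{-1/2}\|\le r$. Let $P_k$ be the spectral projection of $h^{1/2}$ for $[2^k,2^{k+1})$. Only finitely many of these are nonzero, and $\|\sum_kP_{k+i}XP_k\|\le2^{1-i}r$. Removing these diagonals for all $i\ge0$ costs at most $4r$ and leaves a strictly triangular operator.
\end{proof}

\begin{lemma}\label{lem:transport}
\begin{enumerate}
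\item Let $\nu,\nu'$ be finite measures, and let $B_1,\dots,B_k$ be open discs of radius $t$ whose union carries $\beta=\nu-\nu'$. Suppose that $\beta$ has mass zero on each component of the union, and that $(\nu\wedge\nu')(B_i)\ge k|\beta|(\C)$ for all $i$. Then $d_\infty(\nu,\nu')\le4t$.
\item Let $\nu_n\to\nu$ weakly, with equal masses. If $\supp\nu$ is compact and connected and $\supp\nu_n\subset(\supp\nu)^t$, then $d_\infty(\nu_n,\nu)\le14t$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), assume $\beta\ne0$, and let $\gamma_i$ be the normalized restriction of $\nu\wedge\nu'$ to $B_i$. Couple $\beta^+$ with $\beta^-$ inside each component. Divide the coupling into finitely many parts, each going from one disc to another. For a part of mass $m$, join the two discs by a chain of distinct overlapping discs $B_{i_1},\dots,B_{i_l}$. Send its source to $m\gamma_{i_1}$, send $m\gamma_{i_1}$ to $m\gamma_{i_2}$, and so on, and send $m\gamma_{i_l}$ to its target. Each step has length at most $4t$. In total, the relays use at most $|\beta|(\C)\sum_i\gamma_i\le\nu\wedge\nu'$. The rest of $\nu\wedge\nu'$ stays in place.

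For (2), convolve both measures with a bump of radius $t$, so that they converge in total variation. Then apply (1) to discs of radius $3t$ centered in $\supp\nu$.
\end{proof}

\begin{lemma}\label{lem:sub}
Given infinite projections $f_1,\dots,f_k\in\M$ and a finite set $\mathcal B\subset\M$, there are mutually orthogonal infinite projections $e_i\le f_i$ with $e_iBe_j=0$ for all $i\ne j$ and $B\in\mathcal B$.
\end{lemma}

\begin{proof}
Add $1$ to $\mathcal B$. The relations persist when we pass to subprojections, so it suffices to treat one pair $f,f'$ and one operator $B$. Let $fBf'=ub$ be the polar decomposition, and let $s$ be the support of $b$. If $s$ is finite, take $e=f$ and $e'=f'-s$. Otherwise, a maximal abelian subalgebra of $s\M s$ containing $b$ is diffuse, so it contains infinite projections $s_1,s_2$ with sum $s$. Take $e'=s_1$ and $e=us_2u^*$.
\end{proof}

\end{document}
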